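\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\intr}{int}

\title[Non-minimizing axisymmetric flows near the non-degenerate points]{Analytic free boundaries of non-minimizing axisymmetric flows with bounded vorticity near the non-degenerate points}
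\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du and Yang proved that energy-minimizing axisymmetric gravity flows with a $C^{1,\beta}$ non-increasing vorticity function have a $C^{1,\gamma}$ free boundary near the non-degenerate points. We treat all variational solutions, with an arbitrary locally bounded vorticity function. We show that the free boundary is a real-analytic arc near every non-degenerate point, except possibly where the blow-up limits are $\theta|X\cdot\nu|$ with $\theta$ equal to zero or to the Bernoulli speed. Singularities do occur at both of these values. They do not occur for minimizers, nor when the fluid and the air are separated by a merely continuous simple curve. The main step is to show that air bubbles cannot accumulate at a two-plane point of any other slope. This appears to be new even for the classical Bernoulli problem in the plane.
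\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The Stokes stream function $\psi\geqslant0$ of a steady axisymmetric ideal flow under gravity solves
\begin{equation}\label{eq:P}
\begin{cases}
\dv\left(\frac1x\nabla\psi\right)=-xf(\psi)&\text{ in }\Omega\cap\{\psi>0\},\\
\frac1{x^2}|\nabla\psi|^2=-y&\text{ on }\Omega\cap\partial\{\psi>0\},
\end{cases}
\end{equation}
where $\Omega$ is relatively open in $\{x\geqslant0\}$ and $f$ is the vorticity function. The free boundary points on the coordinate axes were analyzed in \cite{VW14,DHP}. Those in the quadrant $\{x>0,\ y<0\}$ are called \emph{non-degenerate}, and they are the subject of this paper.

\textsc{Du} and \textsc{Yang} \cite[Theorem 1.1]{DY} considered local minimizers of the associated energy, with $f\in C^{1,\beta}$, $-F_0\leqslant f'\leqslant0$, and $0\leqslant f\leqslant F_0$ on $(-\infty,0]$. They showed that $\psi$ is Lipschitz, that the fluid has density $\frac12$ at each non-degenerate point, and that the free boundary is $C^{1,\gamma}$ nearby. Water waves, however, are in general not minimizers, and the theory at the degenerate points is formulated for \emph{variational solutions}, that is, critical points under domain variations. We work in that class, we only assume that $f$ is locally bounded, and we obtain analyticity in place of $C^{1,\gamma}$.

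\subsection{Regularity of the one-phase Bernoulli-type problem}
The model problem is
\begin{equation}\label{eq:model}
\Delta u=0\ \text{ in }\{u>0\},\qquad|\nabla u|=1\ \text{ on }\partial\{u>0\}.
\end{equation}
Planar minimizers have smooth free boundaries by \textsc{Alt} and \textsc{Caffarelli} \cite{AC}. Flat free boundaries are $C^{1,\gamma}$ even in the presence of a right-hand side, by \textsc{De Silva} \cite{DS}. The hodograph method of \cite{KN} gives analyticity when all the data are analytic.

Variational solutions go back to \textsc{Weiss} \cite{W}. \textsc{Kriventsov} and \textsc{Weiss} \cite{KW} proved that Lipschitz variational solutions of \eqref{eq:model} have rectifiable free boundaries of locally finite measure. \textsc{De Philippis}, \textsc{Hirsch} and \textsc{Nahon} \cite{DHN} showed that the Lipschitz bound is automatic in the plane; see also \cite{R}, and \cite{DYZ} for gravity waves. In the plane the blow-up limits are the half-plane solutions and the two-plane solutions $\theta|X\cdot\nu|$, $\theta\geqslant0$. The finer results that we know of require additional structure: simply connected positive phases in \cite{JK}, or extremality in the sense of Perron in \cite{AFS}.

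The difficulty at a two-plane point is that closeness to $\theta|y|$ at one scale does not control the topology. The rows of hollow vortices of \textsc{Baker}, \textsc{Saffman} and \textsc{Sheffield} \cite{BSS} are classical solutions of \eqref{eq:model} whose zero set is a periodic chain of bubbles. Their blow-downs are the functions $\theta|y|$, and every $\theta\in(0,1)$ is attained \cite[Section 3.1]{KW}. One must therefore decide whether a chain of shrinking bubbles can converge to a point. We prove that this is impossible at a point of slope $\theta\notin\{0,1\}$.

\subsection{Water waves with vorticity}
\textsc{V\u{a}rv\u{a}ruc\u{a}} \cite{V} raised the question of the regularity of rotational wave profiles away from stagnation points. For Lipschitz profiles it is answered by \cite{DS}. Theorem \ref{thm:B} below answers it, in the class of variational solutions, for profiles that are only continuous simple curves.

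For planar waves that are already known to be regular graphs, analyticity of the surface does not require a smooth vorticity function. This is due to \textsc{Chen}, \textsc{Li} and \textsc{Wang} \cite{CLW} for H\"older continuous $f$, and to \textsc{Escher} and \textsc{Matioc} \cite{EM} for integrable $f$. The last step of our proof rests on their observation that $f$ is never differentiated when one differentiates along streamlines.

\subsection{Assumptions, notations and definitions}
\subsubsection{Basic assumptions}
Throughout, $f\colon[0,\infty)\to\mathbb R$ is a Borel function that is bounded on bounded sets, and $F(t):=\int_0^tf$. We let $U:=\Omega\cap\{x>0,\ y<0\}$ and
\[
J(\psi;D):=\int_D\Big(a|\nabla\psi|^2+bI_{\{\psi>0\}}-2wF(\psi)\Big)dX,\qquad a=\frac1x,\quad b=-xy,\quad w=x .
\]
We put $\Lambda:=b/a$ and $Q:=\sqrt\Lambda=x\sqrt{-y}$. The proofs only use that $a,b,w$ are real-analytic in $U$ and that $a,b>0$. They therefore also cover planar gravity waves ($a=w=1$, $b=-y$) and problem \eqref{eq:model}.

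\subsubsection{Notations}
We identify $X=(x,y)$ with $x+iy$, and write $\partial=\frac12(\partial_x-i\partial_y)$ and $\db=\frac12(\partial_x+i\partial_y)$. The area of a set $A$ is $|A|$ and its indicator is $I_A$. We set
\[
\chi:=I_{\{\psi>0\}},\qquad K:=U\cap\{\psi=0\},\qquad N_\psi:=U\cap\partial\{\psi>0\},
\]
and we measure the amount of air in a disc by
\[
V(X,r):=|K\cap B_r(X)|,\qquad\lambda(X,r):=r^{-2}V(X,r).
\]
The \emph{density} of the fluid is $\Theta(X):=\lim_{r\to0}\fint_{B_r(X)}\chi$. A \emph{blow-up limit} at $X_0$ is a locally uniform limit of $\psi(X_0+r_n\,\cdot)/r_n$ with $r_n\to0$. Constants $C$ may depend on $\psi$ and on the compact part of $U$ under consideration.

\subsubsection{Definitions}
\begin{definition}[Variational solutions, cf.\ \cite{W,VW14,DHP}]
A non-negative function $\psi\in C^0(U)\cap W^{1,2}_\loc(U)\cap W^{2,2}_\loc(U\cap\{\psi>0\})$ is a \emph{variational solution} if
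\begin{equation}\label{eq:var}
\begin{aligned}
0=\int_U\Big[&\big(a|\nabla\psi|^2+b\chi-2wF(\psi)\big)\dv\xi-2a\nabla\psi\cdot D\xi\,\nabla\psi\\
&+\big(|\nabla\psi|^2\nabla a+\chi\nabla b-2F(\psi)\nabla w\big)\cdot\xi\Big]dX
\end{aligned}
\end{equation}
for all $\xi\in C^1_c(U;\mathbb R^2)$, that is, if the first domain variation of $J$ vanishes.
\end{definition}

\begin{definition}[Local minimizers]
A non-negative $\psi\in W^{1,2}_\loc(U)\cap L^\infty_\loc(U)$ is a \emph{local minimizer} if $J(\psi;B)\leqslant J(\phi;B)$ for every disc $B\Subset U$ and every bounded $\phi\geqslant0$ with $\phi-\psi\in W^{1,2}_0(B)$.
\end{definition}

The minimizers of \cite{DY} are of this kind, by \cite[Proposition 2.1]{DY}.

\begin{definition}[Regular points and sheet points]
A point $X_0\in N_\psi$ is \emph{regular} if, near $X_0$, the free boundary is a real-analytic arc, $\psi$ vanishes on one side of it, $\psi$ is positive and $C^{1,\gamma}$ up to the arc on the other side, and $|\nabla\psi|=Q$ on the arc. It is a \emph{sheet point} if $\psi=|\phi|$ near $X_0$, where $\phi\in C^{1,\gamma}$, $\nabla\phi\ne0$, and $\{\phi=0\}$ is a real-analytic arc.
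\end{definition}

At a sheet point two streams of equal speed slide past each other, with no air between them.

\subsection{Plan of the paper and main results}
In Section \ref{sec:prelim} we rewrite \eqref{eq:var} as a $\db$-equation. Sections \ref{sec:lip} and \ref{sec:hom} adapt known arguments to obtain the Lipschitz bound and the list of blow-up limits. Section \ref{sec:air} is the core of the paper. It proves a Harnack inequality for the area of the air along a chain of bubbles, and deduces that the chain cannot shrink to a point. The proofs are completed in Section \ref{sec:reg}, with the analyticity argument in Appendix \ref{app}.

\begin{theorem}\label{thm:A}
Let $\psi$ be a variational solution. Then $\psi$ is locally Lipschitz in $U$, and at every $X_0\in N_\psi$ the density $\Theta(X_0)$ exists and equals $\frac12$ or $1$.
\begin{enumerate}
\item If $\Theta(X_0)=\frac12$, then $X_0$ is regular.
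\item If $\Theta(X_0)=1$, there is a number $\theta(X_0)\geqslant0$ such that every blow-up limit at $X_0$ has the form $\theta(X_0)|X\cdot\nu|$ with $|\nu|=1$. If $\theta(X_0)\notin\{0,Q(X_0)\}$, then $X_0$ is a sheet point.
\item Neither excluded value can be admitted. For $f\equiv0$ and for each of the two values, \eqref{eq:P} has a variational solution near $X_0$ whose free boundary is not an arc in any neighborhood of $X_0$.
\end{enumerate}
\end{theorem}

We say that the free boundary is a \emph{simple arc near $X_0$} if some homeomorphism of an open neighborhood of $X_0$ onto a disc maps it onto a diameter.

\begin{theorem}\label{thm:B}
Let $\psi$ be a variational solution and let $X_0\in N_\psi$.
\begin{enumerate}
\item The point $X_0$ is regular if and only if it has arbitrarily small open neighborhoods $O$ such that $O\cap\intr K$ is connected and dense in $O\cap K$.
\item Let the free boundary be a simple arc near $X_0$. If the fluid lies on one side only, then $X_0$ is regular. If it lies on both sides, then $\Theta(X_0)=1$, and $X_0$ is a sheet point unless $\theta(X_0)=0$.
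\end{enumerate}
Moreover, every local minimizer is a variational solution all of whose non-degenerate points are regular.
\end{theorem}

The last assertion contains \cite[Theorem 1.1]{DY}; the value of the Weiss energy stated there is equivalent to $\Theta(X_0)=\frac12$.

\begin{remark}\label{rem:open}
One would also like to know that the points of $N_\psi$ near which the free boundary is not an analytic arc form a discrete set. We do not prove this; see \cite{FSV} for a result of that type for the two-phase problem with constant coefficients. It cannot follow from the arguments of Sections \ref{sec:hom} and \ref{sec:air}, which use only the equations of Lemma \ref{lem:eq} with a bounded right-hand side $k$. Indeed, let $h\geqslant0$ be smooth and vanish exactly on a Cantor set of positive length. Near that set, both $\operatorname{dist}(X,\{|y|\leqslant h(x)\})$ and $y^2+h(x)$ satisfy those equations, with $\Lambda=1$ and a suitable bounded $k$. On the Cantor set their slopes are $\theta=1$ and $\theta=0$ respectively.
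\end{remark}

\section{Preliminaries}\label{sec:prelim}

In this section and in Proposition \ref{prop:lip} we only assume that $0\leqslant\psi\in W^{1,2}_\loc\cap L^\infty_\loc$ satisfies \eqref{eq:var}. Define
\[
p:=2\partial\psi=\psi_x-i\psi_y,\qquad g:=p^2,\qquad k:=-\frac{wf(\psi)+\nabla a\cdot\nabla\psi}{a}\,I_{\{\nabla\psi\ne0\}},
\]
and $T[\psi]:=|\nabla\psi|^2\operatorname{Id}-2\nabla\psi\otimes\nabla\psi$. Note that $g=k=0$ a.e.\ on $K$.

\begin{lemma}\label{lem:eq}
In the sense of distributions,
\begin{equation}\label{eq:T}
\dv T[\psi]+\Lambda\nabla\chi+2k\nabla\psi=0 ,
\end{equation}
or equivalently
\begin{equation}\label{eq:dbar}
\db g=-\partial(\Lambda I_K)+E,\qquad E:=I_K\,\partial\Lambda+kp .
\end{equation}
If $\psi$ is a variational solution, then $\Delta\psi=k$ a.e.\ in $\{\psi>0\}$.
\end{lemma}

\begin{proof}
Since $\nabla F(\psi)=f(\psi)\nabla\psi$ a.e., \eqref{eq:var} says that
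\[
\dv(aT)+b\nabla\chi-2wf(\psi)\nabla\psi-|\nabla\psi|^2\nabla a=0 .
\]
Expanding and dividing by $a$ gives \eqref{eq:T}. The identity $(\dv T)_1-i(\dv T)_2=-2\db g$ gives \eqref{eq:dbar}. Where $\psi$ is $W^{2,2}$ we have $\dv T=-2\Delta\psi\nabla\psi$. Hence $\Delta\psi=k$ a.e.\ in $\{\psi>0,\ \nabla\psi\neq0\}$. Both sides vanish a.e.\ in $\{\psi>0,\ \nabla\psi=0\}$.
\end{proof}

Let $\cC h:=\frac1{\pi z}*h$ and $\cB:=\partial\cC$ be the Cauchy and Beurling transforms. We use the following standard facts \cite[Chapter 4]{AIM}. One has $\db\cC h=h$. The operator $\cB$ has kernel $-1/(\pi z^2)$, is an isometry of $L^2$, and is bounded on $L^q$ for $1<q<\infty$, with norm at most $C/(q-1)$ for $q\leqslant2$. For every disc $B$ one has $|\cB I_B|\leqslant1$.

Fix a disc $B_0\Subset U$. By \eqref{eq:dbar},
\begin{equation}\label{eq:rep}
g=-\cB(\Lambda I_{K\cap B_0})+H\quad\text{in }B_0,
\end{equation}
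where $H-\cC(EI_{B_0})$ is holomorphic. Since $|E|\leqslant C(1+|g|)$ and $B_0$ is arbitrary, we obtain successively $g\in L^{4/3}_\loc$, $g\in L^4_\loc$ and $H\in C^{1/2}_\loc(B_0)$. Set
\[
m(X,r):=\fint_{B_r(X)}g .
\]

\begin{lemma}\label{lem:mean}
Locally uniformly in $X$, and for all small $r$ and $R_1$, the following hold.
\begin{enumerate}
\item[(a)] $|m(X,s)-m(X,r)|\leqslant C\big(\lambda(X,r)+r^{1/2}\big)$ for $r/8\leqslant s\leqslant r$.
\item[(b)] $\fint_{B_r(X)}|g-m(X,r)|^2\leqslant C\big(\sup_{r\leqslant s\leqslant R_1}\lambda(X,s)+r/R_1\big)$ if $2r\leqslant R_1$.
\item[(c)] There is $C_0$ such that $|m(X,r)|\geqslant C_0$ implies $\lambda(X,r/2)\leqslant\frac12\lambda(X,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All discs other than $B_0$ are centered at $X$. Write $g=-\cB(\Lambda I_{K\cap B_r})+H_r$. By \eqref{eq:rep}, $H_r-H$ is holomorphic in $B_r$. The mean value property and the identity $\int_{B_s}\cB h=\int h\,\cB I_{B_s}$ give
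\[
|m(X,s)-H_r(X)|\leqslant C\big(\lambda(X,r)+r^{1/2}\big)\qquad(r/8\leqslant s\leqslant r),
\]
and (a) follows. For $Y\in B_{r/2}$,
\[
|H_r(Y)-H_r(X)|\leqslant Cr^{1/2}+Cr\int_{(K\cap B_0)\setminus B_r}\frac{dY'}{|Y'-X|^3}.
\]
The last term is at most $C\sup_{r\leqslant s\leqslant R_1}\lambda(X,s)+Cr/R_1$, and it is always bounded. Also $\|\cB(\Lambda I_{K\cap B_r})\|_{L^2}^2\leqslant CV(X,r)$. These two bounds, with $2r$ in place of $r$, give (b). Finally, $g=0$ a.e.\ on $K$, so that $|\cB(\Lambda I_{K\cap B_r})|=|H_r|\geqslant|m(X,r)|-C$ a.e.\ on $K\cap B_{r/2}$. The $L^2$ bound then gives (c).
\end{proof}

\section{Optimal regularity and compactness}\label{sec:lip}

The next proof is the dichotomy argument of \cite{ALS}. It was applied to stationary solutions of \eqref{eq:model}, by way of the Beurling transform, in \cite{DHN}.

\begin{proposition}[Lipschitz regularity]\label{prop:lip}
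The function $\psi$ is locally Lipschitz in $U$. In particular $k$ and $E$ are locally bounded.
\end{proposition}

\begin{proof}
Fix a small $r_0$ and let $r_j=2^{-j}r_0$. Along a run of consecutive indices with $|m(X,r_j)|\geqslant C_0$, the numbers $\lambda(X,r_j)$ decay geometrically by Lemma \ref{lem:mean}(c). By Lemma \ref{lem:mean}(a), the total change of $m(X,r_j)$ along the run, including the step that enters it, is at most $C$. Hence $|m(X,r_j)|\leqslant\max\{C_0,|m(X,r_0)|\}+C$ for all $j$. So $|g|=|\nabla\psi|^2$ is locally bounded.
\end{proof}

From now on $\psi$ is a variational solution. The following two lemmas are as in \cite[Section 3]{KW}.

\begin{lemma}\label{lem:BV}
The distributions $\Delta\psi$ and $\nabla\chi$ are Radon measures, and
\begin{gather}
|\Delta\psi|(B_r(X))+|\nabla\chi|(B_r(X))\leqslant C\Big(\sup_{B_{2r}(X)}\psi+r^2\Big),\label{eq:BV}\\
\Delta(\psi^2)=2|\nabla\psi|^2+2k\psi .\label{eq:square}
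\end{gather}
\end{lemma}

\begin{proof}
Letting $\eps\to0$ in $\Delta(\psi-\eps)^+\geqslant kI_{\{\psi>\eps\}}$ shows that $\Delta\psi-k$ is a non-negative measure. It is carried by $K$, which gives \eqref{eq:square}. Testing it with a cut-off function gives the bound for $|\Delta\psi|$. The mollifications $\psi_\eps$ satisfy $|\dv T[\psi_\eps]|=2|\Delta\psi_\eps||\nabla\psi_\eps|$. Hence $|\dv T[\psi]|\leqslant C|\Delta\psi|$ as measures, and \eqref{eq:T} gives the bound for $|\nabla\chi|$.
\end{proof}

A \emph{rescaled sequence} is a sequence $u_n(Y)=\psi(X_n+r_nO_nY)/r_n$, where $X_n\in K$, $X_n\to X_0\in U$, $r_n\to0$, and the $O_n$ are rotations. It satisfies the equations of Lemma \ref{lem:eq} and \eqref{eq:square}, with corresponding quantities $\chi_n,p_n,g_n,k_n,\Lambda_n,E_n$. On bounded sets
\[
|k_n|+|\nabla\Lambda_n|+|E_n|\leqslant Cr_n,\qquad\Lambda_n\to\Lambda(X_0).
\]

\begin{lemma}[Compactness]\label{lem:comp}
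Along a subsequence, $u_n\to u_*$ locally uniformly and strongly in $W^{1,2}_\loc(\mathbb R^2)$, and $\chi_n\to\chi_*\in\{0,1\}$ in $L^1_\loc(\mathbb R^2)$. In $\{u_*>0\}$ the function $u_*$ is harmonic, $u_n\to u_*$ in $C^1_\loc$, and $\chi_*=1$. If $u_*$ depends only on one variable $X\cdot\nu$ in some disc, then
\begin{equation}\label{eq:1D}
|\nabla u_*|^2-\Lambda(X_0)\chi_*\quad\text{is constant in that disc.}
\end{equation}
\end{lemma}

\begin{proof}
On bounded sets the $u_n$ are equi-Lipschitz, and $\Delta u_n$ and $\nabla\chi_n$ are bounded measures by \eqref{eq:BV}. Strong convergence of the gradients follows by testing $\Delta(u_n-u_*)$ with $\zeta(u_n-u_*)$, where $\zeta$ is a cut-off function. The claims in $\{u_*>0\}$ follow from $\Delta u_n=k_n$. In the limit, \eqref{eq:T} becomes $\dv T[u_*]+\Lambda(X_0)\nabla\chi_*=0$. For a function of one variable, $\dv T[u_*]=-\nabla|\nabla u_*|^2$.
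\end{proof}

\begin{remark}\label{rem:1D}
Let $v\geqslant0$ be Lipschitz on an interval containing $0$ and $C^1$ in $\{v>0\}$, with $v(0)=0$ and $|v'|=\vartheta>0$ a.e. Then $v(t)=\vartheta|t|$. Indeed, $v$ has no positive interior local maximum, and therefore no second zero.
\end{remark}

\section{Homogeneity of blow-up limits}\label{sec:hom}

For $X_0\in K$ we use the Weiss energy \cite{W} in the form
\[
\cW(X_0,r):=r^{-2}\int_{B_r(X_0)}\big(|\nabla\psi|^2+\Lambda\chi\big)\,dX-r^{-3}\int_{\partial B_r(X_0)}\psi^2\,d\cH^1 .
\]
The energy used in \cite{DY} equals $a(X_0)\cW(X_0,r)+O(r)$.

\begin{proposition}\label{prop:blow}
For $X_0\in K$ the function $\cW(X_0,r)+Cr$ is non-decreasing, and $\cW(X_0,0^+)=\pi\Lambda(X_0)\Theta(X_0)$. The density $\Theta$ is upper semicontinuous on $K$. If $X_0\in N_\psi$, one of the following holds.
\begin{enumerate}
\item $\Theta(X_0)=\frac12$, and every blow-up limit is $Q(X_0)(X\cdot\nu)^+$ with $\chi_*=I_{\{X\cdot\nu>0\}}$.
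\item $\Theta(X_0)=1$, and every blow-up limit is $\theta|X\cdot\nu|$ with $\chi_*=1$, where $\theta=\theta(X_0)\geqslant0$ does not depend on the sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
Translate $X_0$ to the origin. Testing \eqref{eq:T} with radial vector fields and \eqref{eq:square} with radial functions gives, for a.e.\ $r$,
\begin{align*}
r\int_{\partial B_r}\big(|\nabla\psi|^2-2\psi_r^2+\Lambda\chi\big)&=\int_{B_r}\big(2\Lambda\chi+\chi X\cdot\nabla\Lambda-2kX\cdot\nabla\psi\big),\\
\int_{\partial B_r}\psi\psi_r&=\int_{B_r}\big(|\nabla\psi|^2+k\psi\big).
\end{align*}
Therefore
\[
\frac{d\cW}{dr}=\frac2{r^2}\int_{\partial B_r}\Big(\psi_r-\frac\psi r\Big)^2+\frac1{r^3}\int_{B_r}\big(\chi X\cdot\nabla\Lambda+2k(\psi-X\cdot\nabla\psi)\big).
\]
The last term is bounded, and so is $\cW$. Hence $\cW+Cr$ is monotone and, by strong convergence, every blow-up limit $u_*$ is one-homogeneous. For such a limit the second identity gives $\int_{B_1}|\nabla u_*|^2=\int_{\partial B_1}u_*^2$, so that $\cW(X_0,0^+)=\Lambda(X_0)\int_{B_1}\chi_*$. Thus $\Theta(X_0)$ exists. It is upper semicontinuous because $\pi\Lambda\Theta=\inf_r(\cW(\cdot,r)+Cr)$.

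Each component of $\{u_*>0\}$ is a half-plane. So $u_*=\theta_1(X\cdot\nu)^++\theta_2(X\cdot\nu)^-$ with $\theta_1\geqslant\theta_2\geqslant0$. By \eqref{eq:1D}, the only possibilities are those listed in (1) and (2), and $u_*=\chi_*=0$.

Suppose that the last one occurs at $X_0\in N_\psi$. By semicontinuity, $\Theta=0$ at all points of $K$ near $X_0$. But a point of $K$ that is nearest to a given fluid point lies on the boundary of a disc of fluid, and has density at least $\frac12$. This is a contradiction.

In case (2), let $h(r):=r^{-3}\int_{\partial B_r}\psi^2$. Since $\cW(X_0,r)\geqslant\pi\Lambda(X_0)-Cr$,
\[
h'(r)=\frac2r\Big(\cW(X_0,r)-r^{-2}\int_{B_r}(\Lambda\chi-k\psi)\Big)\geqslant-C .
\]
So $h(0^+)$ exists, and it equals $\pi\theta^2$ for every blow-up limit.
\end{proof}

\section{Air bubbles do not accumulate}\label{sec:air}

\begin{theorem}\label{thm:air}
Let $X_0\in N_\psi$ satisfy $\Theta(X_0)=1$ and $\theta(X_0)\notin\{0,Q(X_0)\}$. Then $V(X_0,r)=0$ for some $r>0$.
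\end{theorem}

We translate $X_0$ to the origin and replace $(\psi,k,\Lambda)$ by $(\psi/\theta,k/\theta,\Lambda/\theta^2)$. This preserves \eqref{eq:T}, \eqref{eq:dbar} and \eqref{eq:square}. Throughout this section we therefore have
\[
\theta(0)=1,\qquad\Lambda_0:=\Lambda(0)\ne1,\qquad\delta:=\tfrac1{10}\min\{1,|\Lambda_0-1|\}.
\]
For complex numbers $g$ and $g_0\ne0$ define the \emph{tilt}
\[
\cE(g,g_0):=|g|-\frac{\re(g\bar g_0)}{|g_0|},\qquad\text{so that}\qquad0\leqslant\cE(g,g_0)\leqslant\frac{|g-g_0|^2}{2|g_0|}.
\]
If $g_0<0$ and $g=p^2$, then $\cE(g,g_0)=2\psi_x^2$. We will show that, along a thin chain of bubbles, the tilt per unit length is asymptotically constant and is comparable to the area of air per unit length. The hypothesis $\Lambda_0\neq1$ enters through the following lemma.

\begin{lemma}[Air produces tilt]\label{lem:tilt}
For every $\eps>0$ there is $C_\eps$ with the following property. Let $Y\in K$, $|Y|+\rho\leqslant1/C_\eps$, $\big||g_0|-1\big|\leqslant\delta$ and $\fint_{B_\rho(Y)}|g-g_0|^2\leqslant4\delta^2$. Then
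\[
V(Y,\rho)\leqslant\eps|B_\rho|+C_\eps\int_{B_\rho(Y)}\cE(g,g_0).
\]
\end{lemma}

\begin{proof}
Otherwise take a counterexample for each $C_\eps=n$, rescale it to $B_1$, and rotate it so that $g_0<0$. The limit $u_*$ of Lemma \ref{lem:comp} depends only on $y$ in $B_1$, and $\chi_*=0$ on a subset of $B_1$ of positive measure. On that subset $\nabla u_*=0$ a.e., so \eqref{eq:1D} gives $|g_*|=\Lambda_0\chi_*$, where $g_*=(2\partial u_*)^2$. With $g_0$ denoting the limit of the constants, $|g_*-g_0|\geqslant9\delta$ a.e.\ in $B_1$. This contradicts $\fint_{B_1}|g_*-g_0|^2\leqslant4\delta^2$.
\end{proof}

Let $S:=(-\frac13,\frac13)^2$, and let $\cH^1_0$ denote length measure on $\{y=0\}$.

\begin{proposition}[Equidistribution of the air]\label{prop:equi}
There is $c_0\in(0,1)$ with the following property. Let $u_n$ be a rescaled sequence with $X_n\to0$. Put $K_n:=B_1\cap\{u_n=0\}$ and $d_n:=|K_n|$. Assume that $d_n>0$ and
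\[
g_n\to-\vartheta^2\ \text{ in }L^2(B_1),\qquad\vartheta>0,\quad|\vartheta^2-1|\leqslant\delta,\qquad r_n\log(1/d_n)\to0 .
\]
Then, along a subsequence, the measures $\mu_n:=d_n^{-1}I_{K_n}dX$ converge weakly to a measure $\mu$ that satisfies, for some $\kappa\geqslant0$,
\[
c_0\kappa\,\cH^1_0\leqslant\mu\leqslant\kappa\,\cH^1_0\quad\text{in }S .
\]
\end{proposition}

\begin{proof}
Since $g_n=0$ a.e.\ on $K_n$, we have $d_n\to0$. By Lemma \ref{lem:comp} and Remark \ref{rem:1D}, $u_n\to\vartheta|y|$ uniformly in $B_1$ and in $C^1_\loc(B_1\setminus\{y=0\})$. So $\mu$ is carried by $\{y=0\}$. We pass to subsequences freely, take $n$ large, and often omit the index $n$.

\textbf{Step I.} \emph{A comparison flow without air.} The number $d$ may be far smaller than the distance from $u$ to $\vartheta|y|$, so we need a better approximation of $u$.

Let $B':=B_{3/4}$ and $A:=g+\cB(\Lambda I_{K_n})-\cC(EI_{B'})$. By \eqref{eq:dbar}, $A$ is holomorphic in $B'$. Replacing $I_{B'}$ by $I_{B_1}$ changes $A$ by $O(r_n)$ and gives a function that is holomorphic in $B_1$ and tends to $-\vartheta^2$ in $L^2(B_1)$. Hence $A\to-\vartheta^2$ uniformly in $B'$.

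Let $\sigma:=1$ where $u_y\geqslant0$ and $\sigma:=-1$ elsewhere. Since $|k|\leqslant Cr_n$, the map
\[
\omega\mapsto\big(A+\cC(\sigma k\omega I_{B'})\big)^{1/2},
\]
with the branch near $-i\vartheta$, is a contraction of $\{\omega\in C^0(B'):|\omega+i\vartheta|\leqslant\frac1{10}\}$. Its fixed point $\omega$ tends to $-i\vartheta$ uniformly and in $W^{1,4}_\loc(B')$. Differentiating $\omega^2$ gives $\db\omega=\sigma k/2$, which is real. Hence $\omega=2\partial\phi$ for a real function $\phi$, and
\[
\Delta\phi=\sigma k,\qquad\phi_y\geqslant\tfrac34 .
\]
We normalize $\phi$ by $\phi=u$ at $(0,\frac13)$, so that $\phi\to\vartheta y$ uniformly.

Let $D:=g-\omega^2=(\sigma p-\omega)(\sigma p+\omega)$. The imaginary part of $\sigma p+\omega$ is $-|u_y|-\phi_y$. Therefore
\begin{equation}\label{eq:gradD}
|\sigma\nabla u-\nabla\phi|=|\sigma p-\omega|\leqslant2|D| .
\end{equation}
Also $|D|\geqslant\frac12$ a.e.\ on $K_n\cap B'$. By construction, in $B'$,
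\begin{equation}\label{eq:D}
D=-\cB(\Lambda I_{K_n})+\cC(GI_{B'}),\qquad G:=I_{K_n}\partial\Lambda+k(p-\sigma\omega),\qquad|G|\leqslant Cr_n|D| .
\end{equation}
The $L^q$ bound for $\cB$ with $q=1+1/\log(1/d)$ gives $\|\cB(\Lambda I_{K_n})\|_{L^1(B')}\leqslant Cd\log(1/d)$. The operator $\cC$ is bounded on $L^1(B')$ and on $L^2(B')$, so the term $\cC(GI_{B'})$ can be absorbed. We obtain
\[
\|D\|_{L^2(B')}^2\leqslant Cd,\qquad\|D\|_{L^1(B')}\leqslant Cd\log(1/d).
\]
Since $r_n\log(1/d)\to0$, it follows that $\|G\|_{L^1(B')}=o(d)$. Consequently
\begin{equation}\label{eq:CG}
\|\cC(GI_{B'})\|_{L^{4/3}(B')}=o(d),\qquad\|\cC(GI_{B'})\|^2_{L^2(B')}=o(d).
\end{equation}

\textbf{Step II.} \emph{Pointwise bounds.} Put
\[
v:=\sigma u-\phi,\qquad Z:=u^2-\phi^2=v\,(\sigma u+\phi),\qquad c_n:=v(0,-\tfrac13).
\]
Then $c_n\to0$. We claim that
\begin{equation}\label{eq:Z}
\sup_S|Z|\leqslant C(d+|c_n|),\qquad\int_S|v|\leqslant C\big(d\log(1/d)+|c_n|\big).
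\end{equation}

Let $Y\in\bar S$ with $u(Y)>0$. Let $\rho:=u(Y)/(4L_0)$, where $L_0$ is a common Lipschitz constant of the $u_n$. Then $B_{2\rho}(Y)\subset B'\setminus K_n$, so $|\cB(\Lambda I_{K_n})|\leqslant Cd/\rho^2$ in $B_\rho(Y)$. By \eqref{eq:CG}, $\int_{B_\rho(Y)}|D|\leqslant Cd$. In this disc $|\db D|=|G|\leqslant C|D|$. Hence $De^{-h}$ is holomorphic there, for the uniformly bounded function $h=\cC(I_{B_\rho(Y)\cap\{D\ne0\}}G/D)$. The mean value inequality yields
\begin{equation}\label{eq:point}
|D(Y)|\leqslant Cd/u(Y)^2 .
\end{equation}
In particular $|v|\leqslant Cd$ on the top side of $S$, and $|v-c_n|\leqslant Cd$ on the bottom side.

By \eqref{eq:gradD} and \eqref{eq:point}, there is $C_1$ such that $|u_y|\geqslant\frac12$ at the points of $\bar S$ where $u\geqslant C_1\sqrt d$. Fix $x$ and descend from the top side until $u=C_1\sqrt d$ for the first time. Along the way $u_y\geqslant\frac12$, by continuity. The descent stops inside $S$, because $u_y<0$ on the bottom side. Ascend in the same way from the bottom side. This produces two disjoint segments. Integrating \eqref{eq:gradD} and \eqref{eq:point} along them gives
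\begin{equation}\label{eq:v}
|v|\leqslant Cd/u\ \text{ on the upper segment},\qquad|v-c_n|\leqslant Cd/u\ \text{ on the lower one}.
\end{equation}
At the two stopping points $|\phi|\leqslant C\sqrt d+|c_n|$. Since $\phi_y\geqslant\frac34$, the remaining middle segment has length at most $C(\sqrt d+|c_n|)$, and $u+|\phi|\leqslant C(\sqrt d+|c_n|)$ on it. Together with \eqref{eq:v} and $|Z|\leqslant|v|(2u+|v|)$, this proves \eqref{eq:Z}.

\textbf{Step III.} \emph{The tilt is conserved.} Along a subsequence, as measures on $S$,
\[
\alpha_n:=d^{-1}\cE(g,\omega^2)\,dX\rightharpoonup\alpha,\qquad\beta_n:=d^{-1}|D|^2dX\rightharpoonup\beta,\qquad0\leqslant\alpha\leqslant\beta .
\]
We show that $\alpha$ is a constant multiple of $\cH^1_0$.

Let $P_n:=\frac1{2\pi}\log|\cdot|*(\Lambda_n\mu_n)$. Then $P_n\to P$ weakly in $W^{1,4/3}_\loc$, and smoothly away from $\{y=0\}$, where $\Delta P=\Lambda_0\mu$. By \eqref{eq:D} and \eqref{eq:CG},
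\begin{equation}\label{eq:DP}
D/d+4\partial^2P_n\to0\quad\text{in }L^{4/3}(B').
\end{equation}
From \eqref{eq:square} and $\Delta\phi=\sigma k$ we get
\begin{equation}\label{eq:key}
\Delta Z=2\big(|g|-|\omega|^2\big)+2\sigma kv=2\cE(g,\omega^2)+2\re\big(D\bar\omega/\omega\big)+2\sigma kv .
\end{equation}
The last term is $o(d+|c_n|)$ in $L^1(S)$, by \eqref{eq:Z}. Since $\bar\omega/\omega\to-1$ in $W^{1,4}(S)$, \eqref{eq:DP} and one integration by parts show that
\[
d^{-1}\re\big(D\bar\omega/\omega\big)\to\re(4\partial^2P)=P_{xx}-P_{yy}\quad\text{in }\mathcal D'(S).
\]

Suppose that $|c_n|/d\to\infty$ along a subsequence. Then $\Delta Z/c_n\to0$ in $\mathcal D'(S)$. But by \eqref{eq:Z} and \eqref{eq:v}, $Z/c_n$ converges boundedly a.e.\ to $2\vartheta\min\{y,0\}$, which is not harmonic. Hence $c_n=O(d)$, and $Z/d$ is bounded.

On compact subsets of $S\setminus\{y=0\}$ the function $v/d$ is bounded, and by \eqref{eq:DP}
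\[
\frac{2\partial v}{d}=\frac{D}{d\,(\sigma p+\omega)}\to\frac{-4\partial^2P}{-2i\vartheta}=-\frac2\vartheta\,\partial P_y\quad\text{in }L^{4/3}.
\]
Here we used that $\partial P$ is holomorphic off the axis. So, in each half of $S$, $v/d$ converges to $-P_y/\vartheta$ plus a constant. Therefore
\[
Z/d\to-2yP_y+\kappa_+y^++\kappa_-y^-\quad\text{in }L^1(S),
\]
for some constants $\kappa_\pm$. Since $y\,\Delta P=0$, we have $y\,\partial_y\Delta P=-\Delta P$, and so
\[
\Delta(-2yP_y)=-4P_{yy}+2\Delta P=2(P_{xx}-P_{yy}).
\]
Divide \eqref{eq:key} by $d$ and pass to the limit. The terms containing $P$ cancel, and we are left with $2\alpha=(\kappa_++\kappa_-)\cH^1_0$.

\textbf{Step IV.} \emph{The tilt is comparable to the area.} Let $S_1\Subset S_2\Subset S$ be open sets. On $S_1$ we have $\cB(\Lambda I_{K_n\setminus S_2})=O(d)$. Since $\cB$ is an isometry of $L^2$, \eqref{eq:D} and \eqref{eq:CG} give $\beta(S_1)\leqslant\Lambda_0^2\mu(\bar S_2)$. As $S_1$ and $S_2$ are arbitrary,
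\[
\alpha\leqslant\beta\leqslant\Lambda_0^2\,\mu .
\]

For the converse, note that at a.e.\ $Y\in K_n\cap S_1$ the mean $\fint_{B_\rho(Y)}|D|^2$ tends to $|\omega(Y)|^4>\delta^2$ as $\rho\to0$. It is also at most $Cd/\rho^2$. So there is a disc $B=B_\rho(Y)$, with $\rho\leqslant C\sqrt d$, on which this mean equals $\delta^2$. Since $\omega^2\to-\vartheta^2$ uniformly, Lemma \ref{lem:tilt} applies to all these discs with $g_0=-\vartheta^2$, once $n$ is large. Moreover $C_\eps|\cE(g,-\vartheta^2)-\cE(g,\omega^2)|\leqslant\eps$ for large $n$. Thus
\[
|K_n\cap B|\leqslant\frac{2\eps}{\delta^2}\int_B|D|^2+C_\eps\int_B\cE(g,\omega^2).
\]
By the Besicovitch covering theorem, $\mu_n(S_1)\leqslant C_B\big(2\eps\delta^{-2}\beta_n(S_2)+C_\eps\alpha_n(S_2)\big)$ with an absolute constant $C_B$. In the limit,
\[
\mu\leqslant2C_B\eps\delta^{-2}\Lambda_0^2\,\mu+C_BC_\eps\,\alpha .
\]
With $\eps:=\delta^2/(4C_B\Lambda_0^2)$ we obtain $\Lambda_0^{-2}\alpha\leqslant\mu\leqslant2C_BC_\eps\alpha$. These constants do not depend on the sequence, so Step III completes the proof.
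\end{proof}

Given $M\geqslant64$ and $\eps>0$, we call a pair $(X,r)$ with $X\in K$
\begin{itemize}
\item \emph{flat} if $\big||m(X,r)|-1\big|\leqslant\delta$ and $\fint_{B_r(X)}|g-m(X,r)|^2\leqslant\eps$;
\item \emph{doubling} if $V(X,r)\leqslant MV(X,r/8)$ and $\lambda(X,r)\geqslant e^{-\eps/r}$.
\end{itemize}
For a flat pair let $\ell(X,r)$ be the line $X+\mathbb R\tau$, where $m(X,r)\tau^2<0$. For the function $|X\cdot\nu|$ one has $g=\bar\nu^2$, and this is its zero line.

\begin{corollary}[Harnack inequality for the air]\label{cor:H}
Let $c_*:=c_0/2$. For every $M\geqslant64$ there is $\eps>0$ such that every flat and doubling pair with $|X|\leqslant\eps$ and $r\leqslant\eps$ satisfies
\[
\frac{V(Y,s)}s\geqslant c_*\frac{V(X,t)}t\qquad\text{for all }Y\in\ell(X,r)\cap\bar B_{r/8}(X)\text{ and }s,t\in\Big[\frac rM,\frac r8\Big].
\]
\end{corollary}

\begin{proof}
Take counterexamples with $\eps\to0$, rescale them, and rotate $\ell$ onto $\{y=0\}$. Proposition \ref{prop:equi} applies to a subsequence. We have $\kappa>0$, because $\mu(\bar B_{1/8})\geqslant1/M$. The limits of the rescaled $Y,s,t$ satisfy
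\[
2c_0\kappa\leqslant\mu(B_s(Y))/s\leqslant c_*\mu(\bar B_t)/t\leqslant c_0\kappa,
\]
which is absurd.
\end{proof}

It is essential below that $c_*$ does not depend on $M$.

\begin{proof}[Proof of Theorem \ref{thm:air}]
\textbf{Step I.} \emph{Choice of constants.} Fix an integer $N$ with $c_*8^N\geqslant2$ and a number $L\geqslant4$ with $c_*e^{L/2}>9$. Put
\[
M:=\max\{8^{N+2},\,9e^{44L}(44L)^2\},
\]
and take $\eps$ from Corollary \ref{cor:H}. Let $\eta\in(0,\frac12)$ be small in terms of $\eps$, $N$ and $\delta$, as specified in Step II. Since $\Theta(0)=1$, there is a small $R_1$ with $\lambda(0,s)\leqslant\eta/4$ for $s\leqslant2R_1$. Then
\begin{equation}\label{eq:small}
\lambda(X,s)\leqslant\eta\qquad\text{whenever }|X|\leqslant s\leqslant R_1 .
\end{equation}
Since $\theta(0)=1$, we have $|m(0,r)|\to1$. Choose $R\leqslant\min\{\eps,\eta R_1,\eta^2\}$ such that $\big||m(0,R)|-1\big|\leqslant\delta/4$ and $e^{\eps/r}\geqslant\max\{M,64/r\}$ for all $r\leqslant R$. Rotate the coordinates so that $m(0,R)<0$. Finally choose $R_2\leqslant R$ such that $|m(X,R)+1|\leqslant\delta/2$ for $|X|\leqslant R_2$.

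Let $X\in K\cap\bar B_{R_2}$ and $r\leqslant R$. Directly from the definition,
\begin{equation}\label{eq:down}
(X,r)\text{ not doubling}\ \Longrightarrow\ \lambda(X,r/8)\leqslant\tfrac12\lambda(X,r)+r .
\end{equation}
On the other hand,
\begin{equation}\label{eq:up}
(X,r)\text{ flat and doubling}\ \Longrightarrow\
\begin{cases}(X,r/8)\text{ is doubling},\\ \lambda(X,8^{-N-1}r)\geqslant2\lambda(X,r/8).\end{cases}
\end{equation}
To see this, apply Corollary \ref{cor:H} with $Y=X$, $t=r/8$, and $s=r/64$ or $s=8^{-N-1}r$. Use also that $8/c_*\leqslant M$ and that $\lambda(X,r/8)\geqslant\lambda(X,r)/M\geqslant e^{-8\eps/r}$.

\textbf{Step II.} \emph{The slope does not drift.} We claim that if $X\in K\cap\bar B_{R_2}$, $r\leqslant R$, and $\lambda(X,s)\leqslant\eta$ for all $s\in[r,R_1]$, then
\begin{equation}\label{eq:flat}
(X,r)\text{ is flat}\quad\text{and}\quad|m(X,r)+1|\leqslant\delta .
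\end{equation}
By Lemma \ref{lem:mean}(b), the mean square oscillation of $g$ on $B_s(X)$ is at most $C\eta\leqslant\eps$ for all $s\in[r,R]$, if $\eta$ is small. It remains to control $m$.

Let $r_j:=8^{-j}R$ and $\lambda_j:=\lambda(X,r_j)$. The pair $(X,r_0)$ is flat. Suppose that $r_i\geqslant r$ and that $(X,r_j)$ is flat for all $j\leqslant i$. Let $j_0\leqslant i$ be the first index for which $(X,r_{j_0})$ is doubling, or $j_0=i$ if there is none. By \eqref{eq:down}, $\sum_{j\leqslant j_0}\lambda_j\leqslant2\eta+3R$. By \eqref{eq:up}, $\lambda_{j+N}\geqslant2\lambda_j$ for $j_0<j\leqslant i$. Since $\lambda_j\leqslant\eta$ for $j\leqslant i$, this gives $\sum_{j_0<j\leqslant i}\lambda_j\leqslant2N\eta$. Lemma \ref{lem:mean}(a) now yields
\[
|m(X,s)-m(X,R)|\leqslant C(N\eta+R^{1/2})\leqslant\delta/2\qquad(r_{i+1}\leqslant s\leqslant R),
\]
if $\eta$ is small. The claim follows by induction on $i$.

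By \eqref{eq:small}, the claim applies to $(0,r)$ for every $r\leqslant R$. This has two consequences. First,
\begin{equation}\label{eq:origin}
\text{no pair $(0,r)$ with $r\leqslant R$ is doubling,}
\end{equation}
since otherwise \eqref{eq:up} would make $\lambda(0,\cdot)$ unbounded. Second, the zero line of every blow-up limit at $0$ makes an angle at most $\delta$ with the $x$-axis. Hence every $X\in K\setminus\{0\}$ close enough to $0$ makes an angle at most $2\delta$ with that axis.

\textbf{Step III.} \emph{Selection of a point and a scale.} Suppose, for a contradiction, that $V(0,s)>0$ for all $s>0$. For $h\leqslant s$, the set $K\cap B_s(Y)$ is covered by at most $9s^2/h^2$ discs of radius $h$ centered in it. So, if this set is not empty,
\begin{equation}\label{eq:cover}
\text{there is $Y'\in K\cap B_s(Y)$ with }\lambda(Y',h)\geqslant\tfrac19\lambda(Y,s).
\end{equation}
For small $h>0$, let $X_h$ maximize
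\[
\Phi_h(X):=\min\{\lambda(X,h),\eta\}\,e^{-|X|/h}\qquad\text{over }K\cap\bar B_{R_2},
\]
and put $\eta_h:=\min\{\lambda(X_h,h),\eta\}$. By \eqref{eq:cover}, $\Phi_h(X_h)\geqslant\frac19\lambda(0,s)e^{-s/h}$ whenever $h\leqslant s\leqslant R_2$. Take logarithms, and let $h\to0$ and then $s\to0$. This gives
\[
|X_h|+h\log(1/\eta_h)\to0\qquad\text{as }h\to0 .
\]

Let $\rho$ be the least number in $[h,R_1]$ such that $\lambda(X_h,s)\leqslant\eta$ for all $s\in[\rho,R_1]$, and put $\bar\lambda:=\lambda(X_h,\rho)$. By \eqref{eq:small}, $\rho\leqslant\max\{h,|X_h|\}\to0$. Either $\rho=h$ and $\bar\lambda=\eta_h$, or $\rho>h$ and $\bar\lambda=\eta$. In both cases
\begin{equation}\label{eq:log}
\bar\lambda\geqslant\eta_h,\qquad\rho\log(1/\bar\lambda)\to0 .
\end{equation}
We also have $\lambda(X_h,44L\rho)\leqslant9e^{44L}\bar\lambda$ for small $h$. This is clear if $\bar\lambda=\eta$. If $\rho=h$, apply \eqref{eq:cover} to $B_{44Lh}(X_h)$, and use $\lambda(X_h,44Lh)\leqslant\eta$ and $\Phi_h(Y')\leqslant\Phi_h(X_h)$. Therefore
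\begin{equation}\label{eq:dbl}
V(X_h,44L\rho)\leqslant MV(X_h,\rho).
\end{equation}

\textbf{Step IV.} \emph{Conclusion.} Let $h$ be small. Suppose first that $|X_h|\leqslant4L\rho$, and put $r:=40L\rho$. Then $B_\rho(X_h)\subset B_{r/8}(0)$ and $B_r(0)\subset B_{44L\rho}(X_h)$. By \eqref{eq:log} and \eqref{eq:dbl}, the pair $(0,r)$ is doubling. This contradicts \eqref{eq:origin}.

Hence $|X_h|>4L\rho$. Put $r:=8L\rho$. The pair $(X_h,r)$ is flat by \eqref{eq:flat}, and it is doubling by \eqref{eq:log} and \eqref{eq:dbl}. By Step II, the line $\ell(X_h,r)$ makes an angle at most $3\delta\leqslant0.3$ with the segment from $X_h$ to $0$. So one of the two points $Y\in\ell(X_h,r)$ at distance $L\rho$ from $X_h$ satisfies
\[
|Y|^2\leqslant|X_h|^2-1.9\,L\rho|X_h|+L^2\rho^2\leqslant\big(|X_h|-0.8\,L\rho\big)^2 .
\]
Corollary \ref{cor:H} with $s=t=\rho$ gives $\lambda(Y,\rho)\geqslant c_*\bar\lambda$. By \eqref{eq:cover} there is $Y'\in K\cap B_\rho(Y)$ with $\lambda(Y',h)\geqslant c_*\eta_h/9$. Moreover $|Y'|\leqslant|X_h|-L\rho/2\leqslant|X_h|-Lh/2$. Thus
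\[
\Phi_h(Y')\geqslant\tfrac19c_*e^{L/2}\,\Phi_h(X_h)>\Phi_h(X_h),
\]
which contradicts the choice of $X_h$.
\end{proof}

\section{Regularity of the non-degenerate points}\label{sec:reg}

We return to the original normalization. We use the flatness theorem of \textsc{De Silva} \cite[Theorem 1.1]{DS} in the following form. There is $\bar\eps>0$ with this property. Let $u\geqslant0$ be continuous in $B_1$, with $0\in\partial\{u>0\}$. Suppose that, in the viscosity sense, $|\Delta u|\leqslant\bar\eps$ in $\{u>0\}$ and $|\nabla u|=\tilde Q$ on $\partial\{u>0\}$, where $\tilde Q(0)=1$ and $[\tilde Q]_{C^{1/2}}\leqslant\bar\eps$. If $(y-\bar\eps)^+\leqslant u\leqslant(y+\bar\eps)^+$, then $\partial\{u>0\}$ is a $C^{1,\gamma}$ graph in $B_{1/2}$. The theorem is stated in \cite{DS} for an equation with a continuous right-hand side. That right-hand side enters the proof only through the two inequalities $|\Delta u|\leqslant\bar\eps$, in the interior Harnack inequality and in comparisons with smooth functions.

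\begin{proposition}\label{prop:half}
Let $X_0\in N_\psi$ and $\Theta(X_0)=\frac12$. Near $X_0$ the fluid occupies one side of a $C^{1,\gamma}$ arc, $\psi$ is $C^{1,\gamma}$ up to the arc, and $|\nabla\psi|=Q$ on it.
\end{proposition}

\begin{proof}
By semicontinuity, case (1) of Proposition \ref{prop:blow} holds at every $X_1\in N_\psi$ near $X_0$. Let $\varphi$ be smooth, and let $\varphi^+$ touch $\psi$ from below at $X_1$. Blowing up gives $(\nabla\varphi(X_1)\cdot X)^+\leqslant Q(X_1)(X\cdot\nu)^+$, so $|\nabla\varphi(X_1)|\leqslant Q(X_1)$. Touching from above gives the opposite inequality. Thus the free boundary condition holds in the viscosity sense near $X_0$.

Take a rescaled sequence at $X_0$ with $u_n\to Q(X_0)y^+$. Suppose that free boundary points $Y_n$ of $u_n$ converge to a point of $\{y<0\}$. The Weiss energy of $u_n$ on a small disc of fixed radius about $Y_n$ then tends to $0$. By Proposition \ref{prop:blow} it is at least $\frac\pi2\Lambda(X_0)-o(1)$, a contradiction. Since $\chi_n\to0$ in $\{y<0\}$, it follows that $u_n=0$ in $B_1\cap\{y\leqslant-\eps\}$, for each $\eps>0$ and large $n$. So the flatness theorem applies to $u_n/Q(X_0)$. Regularity up to the arc follows from \cite[Section 8.11]{GT}, and the blow-up limits give $|\nabla\psi|=Q$.
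\end{proof}

\begin{proposition}\label{prop:sheet}
Let $X_0\in N_\psi$. Suppose that $V(X_0,r)=0$ for some $r>0$ and that $\theta(X_0)>0$. Then $\psi=|\phi|$ near $X_0$, with $\phi\in C^{1,1/2}$ and $\nabla\phi\ne0$.
\end{proposition}

\begin{proof}
Near $X_0$, \eqref{eq:dbar} reads $\db g=kp$. So $g\in W^{1,4}$ there, and $|g(X_0)|=\theta(X_0)^2\neq0$. Let $\omega\in W^{1,4}$ be a local square root of $g$. Then $p=\sigma\omega$ with a measurable sign $\sigma$, and $\db\omega=\sigma k/2$ is real. Hence $\omega=2\partial\phi$ for a real $\phi\in W^{2,4}$ with $\phi(X_0)=0$, and $\nabla\psi=\sigma\nabla\phi$ a.e. Using $\phi$ as one of two $C^1$ coordinates, we see that $\psi=v(\phi)$ with $|v'|=1$ a.e. Since $\psi$ is $C^1$ where it is positive, Remark \ref{rem:1D} gives $v(t)=|t|$.
\end{proof}

\begin{proposition}\label{prop:an}
The arcs in Propositions \ref{prop:half} and \ref{prop:sheet} are real-analytic near $X_0$, and so are the neighboring streamlines.
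\end{proposition}

This is proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertions are Propositions \ref{prop:lip} and \ref{prop:blow}. Part (1) follows from Propositions \ref{prop:half} and \ref{prop:an}. Part (2) follows from Proposition \ref{prop:blow}, Theorem \ref{thm:air}, and Propositions \ref{prop:sheet} and \ref{prop:an}.

For (3), let $X_0=(x_0,y_0)$. The function $\phi=(x^2-x_0^2)(y-y_0)$ solves $\dv(\frac1x\nabla\phi)=0$. Hence $\psi=|\phi|$ satisfies \eqref{eq:var} with $\chi=1$ a.e. Its free boundary is a cross, and $\theta(X_0)=0$.

Next, imitating an example of \cite{AC}, take two discs that are externally tangent at $X_0$. In each of them, near $X_0$, solve $\dv(\frac1x\nabla\psi)=0$ with $\psi=0$ and inner normal derivative $Q$ on the circle. This is possible by the Cauchy--Kovalevskaya theorem. Extended by zero, each function is a classical solution near $X_0$, and hence a variational one. Their positivity sets are disjoint, so their sum also satisfies \eqref{eq:var}. Its free boundary consists of two tangent arcs, and $\theta(X_0)=Q(X_0)$.
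\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1). Regular points clearly satisfy the condition. Assume the condition, translate $X_0$ to the origin, and suppose that $\Theta(0)=1$.

Each connected set $O\cap\intr K$ has $0$ in its closure, so it meets $\partial B_s$ for all small $s$. The radii $s\in(r/2,r)$ with $\partial B_s\subset K$ form a set of measure $o(r)$. On every other circle, $\chi$ takes each of the values $0$ and $1$ on an open arc. By slicing, $|\nabla\chi|(B_r)\geqslant r/2$ for small $r$. Now \eqref{eq:BV} gives $\theta(0)>0$.

Thus $m(0,r)\ne0$ for small $r$, and we can choose a unit vector $\tau(r)$, continuous in $r$, with $m(0,r)\tau(r)^2<0$. Put $\zeta(X):=X\cdot\tau(|X|)$. Consider a blow-up sequence $u_n$ with $\tau(r_n)\to\tau$. Its limit $\theta|X\cdot\nu|$ vanishes exactly on $\mathbb R\tau$, and $\tau(sr_n)\to\tau$ uniformly for $s\in[\frac12,2]$. It follows that $\zeta\ne0$ on $K\setminus\{0\}$ near $0$. The limit is not harmonic near $\pm\tau$, so $u_n$ has zeros converging to each of these two points. Hence $\zeta$ takes both signs on $O\cap K$ for every $O$ in the condition. By density it takes both signs on $O\cap\intr K$. For small $O$ this contradicts connectedness. So $\Theta(0)=\frac12$, and $0$ is regular.

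(2). Each side of the arc lies either in $\{\psi>0\}$ or in $\intr K$. If exactly one side is fluid, (1) applies. If both are, there is no regular point near $X_0$. So $\Theta=1$ at all points of $K$ near $X_0$, and $V(X_0,r)=0$ for small $r$ by the Lebesgue density theorem. If $\theta(X_0)>0$, Propositions \ref{prop:sheet} and \ref{prop:an} apply.

Finally, let $\psi$ be a local minimizer. It satisfies \eqref{eq:var}, so it is locally Lipschitz by Proposition \ref{prop:lip}. Since $F$ is locally Lipschitz, comparison with $\psi+t\zeta$ gives $|\int a\nabla\psi\cdot\nabla\zeta|\leqslant C\|\zeta\|_{L^1}$ for test functions $\zeta$ supported in a small disc of fluid. So $\psi\in W^{2,2}_\loc(\{\psi>0\})$, and $\psi$ is a variational solution.

Suppose that $\Theta(X_0)=1$, and let $u_n\to u_*=\theta|y|$ and $\chi_n\to1$. Compare $u_n$ with $u_n+\zeta$, where $0\leqslant\zeta\in C^\infty_c(B_1)$. In the limit, $\int_{B_1}|\nabla u_*|^2\leqslant\int_{B_1}|\nabla(u_*+\zeta)|^2$. So $u_*$ is superharmonic, which forces $\theta=0$. Now compare $u_n$ with $(1-\zeta)u_n$, where in addition $\zeta\leqslant1$ and $\zeta=1$ on $B_{1/2}$. In the limit, $\pi b(X_0)\leqslant\frac34\pi b(X_0)$, which is false. Hence $\Theta=\frac12$ on $N_\psi$.
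\end{proof}

\appendix
\section{Analyticity of the streamlines}\label{app}

We prove Proposition \ref{prop:an} by combining the hodograph transform with the parameter trick of \textsc{Angenent} \cite{An}; see also \cite{KLM}.

\textbf{Step I.} \emph{The hodograph transform.} In the one-sided case let $\phi:=\psi$ on the closure of the fluid. In the sheet case let $\phi$ be as in Proposition \ref{prop:sheet}. Choose Cartesian coordinates $(s,t)$ centered at $X_0$ with $\phi_t(X_0)>0$, and define $h$ by $\phi(s,h(s,q))=q$. Then $h\in C^{1,\gamma}$ and $h_q>0$ near the origin, for $q\geqslant0$ in the first case and for $q$ of both signs in the second. In these variables $J$ becomes $\int\mathcal L(s,q,h,\nabla h)\,ds\,dq$, where
\[
\mathcal L(s,q,v,\xi):=a(s,v)\frac{1+\xi_1^2}{\xi_2}+\big(b(s,v)-2w(s,v)F(|q|)\big)\xi_2 .
\]
The matrix $\mathcal L_{\xi\xi}$ is positive definite for $\xi_2>0$.

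The deformation $(s,t)\mapsto(s,t+\eps\tilde\zeta(s,t))$ replaces $h$ by $h+\eps\zeta$, where $\zeta=\tilde\zeta(s,h)$. Every $C^1$ function $\zeta$ supported near the origin arises in this way; it need not vanish on $\{q=0\}$. For all such $\zeta$, \eqref{eq:var} gives
\begin{equation}\label{eq:EL}
\int\big(\mathcal L_\xi\cdot\nabla\zeta+\mathcal L_v\,\zeta\big)\,ds\,dq=0 .
\end{equation}

\textbf{Step II.} \emph{Sliding along the streamlines.} In the sheet case let $G_1:=B_1$. In the one-sided case let $G_1\subset\{q>0\}$ be a bounded smooth domain containing $B_1\cap\{q>0\}$. Let $G:=\rho G_1$ with $\rho$ small. Take $\eta\in C^\infty_c(B_{\rho/2})$ equal to $1$ near the origin. Fix a non-zero function $0\leqslant\beta_1\in C^\infty_c(G_1\setminus\bar B_{1/2})$, and put $\beta:=\rho^{-2}\beta_1(\cdot/\rho)$.

For small $\tau\in\mathbb R$, the map $\Psi_\tau(s,q):=(s+\tau\eta(s,q),q)$ is a diffeomorphism of $\bar G$. Define
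\begin{align*}
\mathcal L^\tau(s,q,v,\xi)&:=\mathcal L\big(s+\tau\eta,\,q,\,v,\,\xi(D\Psi_\tau)^{-1}\big)\det D\Psi_\tau,\\
\mathcal G(\tau,v)[\zeta]&:=\int_G\big(\mathcal L^\tau_\xi\cdot\nabla\zeta+\mathcal L^\tau_v\,\zeta+\beta v\zeta\big)\,ds\,dq,\qquad\zeta\in C^1(\bar G),
\end{align*}
where the derivatives of $\mathcal L^\tau$ are evaluated at $(s,q,v,\nabla v)$. The function $\zeta\circ\Psi_\tau^{-1}-\zeta$ is admissible in \eqref{eq:EL}, and $\Psi_\tau$ is the identity on the support of $\beta$. A change of variables therefore shows that
\begin{equation}\label{eq:G}
\mathcal G(\tau,h\circ\Psi_\tau)=\mathcal G(0,h).
\end{equation}

\textbf{Step III.} \emph{The implicit function theorem.} Fix $\gamma'\in(0,\gamma)$. Let $\mathcal Y$ be the Banach space of functionals $\zeta\mapsto\int_G(A_1\cdot\nabla\zeta+A_0\zeta)$ with $A_0,A_1\in C^{\gamma'}(\bar G)$, under the quotient norm. Since $\Psi_\tau$ does not move $q$, the function $F$ enters $\mathcal L^\tau$ only through the fixed Lipschitz factor $F(|q|)$. All other factors are analytic functions of $s+\tau\eta$, $\tau\nabla\eta$, $v$ and $\xi$. Hence
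\[
\mathcal G\colon\mathbb R\times C^{1,\gamma'}(\bar G)\to\mathcal Y
\]
is real-analytic near $(0,h)$. Its derivative with respect to $v$ at $(0,h)$ is given by the bilinear form
\[
(v,\zeta)\mapsto\int_G\Big(\mathcal L_{\xi\xi}\nabla v\cdot\nabla\zeta+\mathcal L_{\xi v}\cdot(v\nabla\zeta+\zeta\nabla v)+(\mathcal L_{vv}+\beta)v\zeta\Big).
\]
The derivatives of $\mathcal L$ appearing here are $C^\gamma$, and are bounded independently of $\rho$. By the Poincar\'e inequality, $\rho^{-2}\int_Gv^2\leqslant C\int_G(|\nabla v|^2+\beta v^2)$. So the form is coercive on $W^{1,2}(G)$ for small $\rho$. The Lax--Milgram theorem and the $C^{1,\gamma'}$ Schauder theory for the conormal problem in divergence form \cite[Chapter 5]{Li} show that the derivative is an isomorphism onto $\mathcal Y$.

The curve $\tau\mapsto h\circ\Psi_\tau$ is continuous in $C^{1,\gamma'}(\bar G)$, because $\gamma'<\gamma$. By \eqref{eq:G} and the analytic implicit function theorem, it is analytic near $\tau=0$. Evaluating it at $(0,q)$ shows that $\tau\mapsto h(\tau,q)$ is analytic for all small $q$, including $q=0$. \qed

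\end{document}
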